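# A finiteness theorem for the summation formulas of ${}_3F_2(1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider closed-form evaluations of ${}_3F_2(1)$ whose parameters depend linearly on free variables, up to integer shifts and away from the hyperplanes where the contiguous relations degenerate. We prove that the theorems of Dixon, Watson and Whipple are the only ones with two or more free variables, and that there are only finitely many others with one free variable. We also give a sporadic evaluation involving the golden ratio.

## 1. Results

For $z=(a,b,c,d,e)$ put
$$F(z)=\sum_{k\ge0}\frac{(a)_k(b)_k(c)_k}{k!\,(d)_k(e)_k},\qquad s=d+e-a-b-c.$$
We regard $F(z)$ as defined if the series terminates before a denominator vanishes, or if $d,e,s\notin\mathbb Z_{\le0}$. In the latter case we use analytic continuation when necessary.

All affine subspaces of $\mathbb C^5$ considered below have directions spanned by integer vectors. Call such a subspace **resonant** if one of the ten forms
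$$a,\ b,\ c,\quad d-a,\ d-b,\ d-c,\quad e-a,\ e-b,\ e-c,\quad s$$
is an integer constant on it. The sums of Gauss, Saalschütz and Karlsson–Minton are resonant. Termination through $a=-n$, with $n$ varying, does not make a family resonant.

Call a subspace **classical** if, after permuting $a,b,c$ and $d,e$, both forms in one of the following pairs are integer constants on it:

- Dixon: $b+d-a$ and $c+e-a$;
- Watson: $2d-a-b$ and $e-2c$;
- Whipple: $a+b$ and $d+e-2c$.

These families have known evaluations by gamma functions [1, 3].

A line **carries a closed form** if it can be written as $z_0+\mathbb Cv$, with $v\in\mathbb Z^5\setminus\{0\}$, so that for large integers $n$ the sequence $F(z_0+nv)$ is defined, is not eventually zero, and is a finite sum of hypergeometric terms. This covers terminating and nonterminating identities, sums of several gamma quotients, and periodic factors.

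**Theorem A.** *Up to translation by $\mathbb Z^5$, only finitely many lines that are neither resonant nor classical carry a closed form. If $v$ is the primitive direction vector of such a line, the ten forms have slopes of absolute value less than $11000$.*

**Theorem B.** *Suppose that, on an affine subspace of dimension at least two, $F$ is a nonzero finite sum of gamma quotients. Then the subspace is resonant or classical.*

Here a gamma quotient has affine arguments with rational slopes. It may include rational, exponential and periodic factors.

Exceptional lines do exist. Maier found
$$F(x,x+\tfrac13,x+\tfrac23,3x+1,\tfrac12)=\tfrac12\,27^x(1+64^{-x});$$
see [9, (25)]. The following example appears to be new.

**Theorem C.** *Let $\varphi=(1+\sqrt5)/2$. As meromorphic functions on $\operatorname{Re}x>0$,*
$${}_3F_2\!\left({x-\frac15,\ x,\ x+\frac15\atop 2x-\frac25,\ 2x+\frac25};1\right)
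=\frac{\sin(2\pi/5)}{\pi}\Big(\frac5\varphi\Big)^{5x-2}
\frac{\Gamma(x)\Gamma(2x-\frac25)\Gamma(2x+\frac25)}{\Gamma(5x-1)}.$$

### Previous work

The two- and three-term relations of unit-argument series with generic parameters are organized by Coxeter groups. For ${}_3F_2(1)$ this goes back to Thomae and Whipple [1]. Mishev [10] developed the Saalschützian ${}_4F_3(1)$ theory, which contains Thomae's relation as a limit. We address the complementary question of where the series can be summed.

Wimp [12] proved that the unrestricted five-parameter series is not a gamma quotient. Ebisu and Iwasaki [5] proved that any two distinct integer shifts of $F$ are linearly independent over $\mathbb C(z)$. Neither result classifies special families. Many individual evaluations are known [6, 9], and Maier [8] notes the absence of a list of the subvarieties on which summation is possible. For ${}_2F_1$ there are systematic searches and necessary conditions [2, 4, 7]. I know of no earlier classification or finiteness theorem for ${}_3F_2(1)$.

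The proof uses Barnes integrals and Coxeter symmetry, as in [10]. It also borrows the contiguity method [4], duality [7], limiting contiguity matrices [5], and growth estimates for periodic factors [2]. We show that a closed form forces a trigonometric identity whose number of terms is bounded independently of the slope. We then determine the two-variable solutions of these identities.

I do not enumerate the exceptional lines or classify evaluations inside the resonant hyperplanes.

## 2. The contiguity system

Use six parameters $(a_1,a_2,a_3;c_1,c_2,c_3)$, modulo the *translation* $a_i\mapsto a_i+u$, $c_j\mapsto c_j-u$. The series corresponds to $(a,b,c;0,1-d,1-e)$. Up to signs and integers, the ten forms are
$$w_{ij}=a_i+c_j,\qquad w_0=\sum a_i+\sum c_j.$$
We write $q(w)=e^{2\pi iw}$, and $e_k$ for elementary symmetric functions.

For $R$ in the span of $e^{\pm\pi it}$ and a polynomial $f$, define the Barnes integral
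$$Y_R[f]=\frac1{2\pi i}\int\prod_{i=1}^3\Gamma(a_i+t)\Gamma(c_i-t)\,R(t)f(t)\,dt,
\qquad Y_R=\binom{Y_R[1]}{Y_R[t]}.$$
It is singular only where some $w_{ij}\in\mathbb Z_{\le0}$. A translation of the parameters merely shifts $t$.

Put $\mathfrak a(t)=\prod(t+a_i)$ and $\mathfrak b(t)=\prod(t-c_j)$. Shifting the contour by one gives
$$Y_R[\mathfrak a-\mathfrak b]=0,\qquad \mathfrak a-\mathfrak b=w_0t^2+\cdots. \tag{1}$$
Raising $a_i$ or $c_j$ by one multiplies the integrand by $a_i+t$ or $c_j-t$. By (1), this multiplies $Y_R$ by a matrix with denominator $w_0$ and determinant $\prod_jw_{ij}/w_0$ or $\prod_iw_{ij}/w_0$.

On a nonresonant line $z_0+xv$ we therefore have, for each integer $N\ge1$,
$$Y_R(x+N)=M(x)Y_R(x),\qquad M\in GL_2(\mathbb C(x)).$$
Call the line **reducible** if, for some $N$, it has an *invariant direction*: a nonzero polynomial vector $p$ with
$$M(x)p(x)=h(x)p(x+N),\qquad h\in\mathbb C(x). \tag{2}$$

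**Lemma 1.** *A nonresonant line carrying a closed form is reducible.*

*Proof.* Let $u_k$ be the terms of $F$, and put $\mathbf F=(\sum u_k,\sum ku_k)^T$. Relation (1) holds for these sums by telescoping and analytic continuation. Hence $\Gamma(c_2)\Gamma(c_3)\prod\Gamma(a_i)\cdot\mathbf F$ satisfies the same contiguous relations as $Y_R$.

Thus $\mathbf F(z_0+nv)$ satisfies the system with $N=1$, up to a nonzero rational scalar, for large $n$. In the terminating case, specialize first the parameter that ends the series, and then the others.

If $M_{12}=0$, the direction $(0,1)^T$ is invariant. Otherwise the system is equivalent to a second-order recurrence for the first component. A recurrence satisfied by a nonzero sum of hypergeometric terms has a hypergeometric solution [11, Ch. 8]. The corresponding vector solution has a rational direction. ∎

We shall prove Theorem A for all reducible lines.

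### Duality

Put
$$Y_S^*[f]=\frac1{2\pi i}\int\prod\Gamma(1-a_i-t)\Gamma(t-c_i)\,S(t)f(t)\,dt.$$
After $t\mapsto-t$, this is the previous integral at the *dual parameters* $(1-a_i;-c_j)$. Define a symmetric bilinear form, by continuity when the $c_j$ coincide modulo integers:
$$Q(R,S)=\sum_j\frac{R(c_j)S(c_j)}{\prod_i\sin\pi w_{ij}\prod_{l\ne j}\sin\pi(c_l-c_j)}.$$

**Lemma 2.** *With $\kappa_0=e_2(c_1,c_2,c_3)-e_2(a_1,a_2,a_3)+\sum a_i-1$,*
$$(1-w_0)Y_R[t]Y_S^*[1]+(2-w_0)Y_R[1]Y_S^*[t]+\kappa_0Y_R[1]Y_S^*[1]=\pi^5Q(R,S). \tag{3}$$

*Proof.* We use Lagrange's bilinear concomitant. Let $g,g^*$ be the two integrands with $f=1$. For $\lambda>0$ consider
$$\frac1{(2\pi i)^2}\iint g(t)g^*(u)\lambda^{t-u}
\left[\frac{\mathfrak b(t)-\mathfrak b(u)}{t-u}-\lambda\frac{\mathfrak a(t)-\mathfrak a(u-1)}{t-u+1}\right]dt\,du.$$
Its derivative in $\lambda$ vanishes, because
$$g(t+1)\mathfrak b(t+1)=g(t)\mathfrak a(t),\qquad g^*(u+1)\mathfrak a(u)=g^*(u)\mathfrak b(u).$$
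At $\lambda=1$ it equals the left side of (3).

For generic parameters, expand by residues as $\lambda\to0$. Only the poles $t=u=c_j$ contribute to the constant term. By the reflection formula they give $\pi^5Q(R,S)$. ∎

Set $R_1=\sin\pi(t+a_3)$, $R_2=\sin\pi(c_3-t)$, and $\Delta=\prod_{i,j\le2}\sin\pi w_{ij}$. Elementary trigonometry gives
$$\Delta Q(R_1,R_2)=\sin\pi(w_0-w_{33}),$$
$$\Delta Q(R_1,R_1)=\frac{\prod_j\sin\pi w_{3j}-\sin\pi(a_3-a_1)\sin\pi(a_3-a_2)\sin\pi w_0}{\sin\pi w_{13}\sin\pi w_{23}}.$$
Exchanging the $a$'s and $c$'s gives $Q(R_2,R_2)$.

For $i,j\le2$ put
$$\xi_i=q(w_{i3}),\quad \eta_j=q(w_{3j}),\quad \mu=q(-w_{33}/2),\quad\nu=\mu^2,\quad\Pi=\xi_1\xi_2\eta_1\eta_2.$$
Then $q(w_{ij})=\xi_i\eta_j\nu$ and $q(w_0)=\Pi\nu$. Define
$$E=(1-\xi_1)(1-\xi_2),\qquad G=\prod_{j\le2}(1-\xi_1\xi_2\eta_j\nu),$$
$$X=(1-\nu)G/E+\nu(1-\Pi\nu),\qquad Z=\mu(1-\Pi\nu^2),\qquad U=EX.$$
A prime on these expressions denotes the exchange $\xi\leftrightarrow\eta$. The Gram matrix of $R_1,R_2$ is a nonzero multiple of $\left(\begin{smallmatrix}X&-Z\\-Z&X'\end{smallmatrix}\right)$, and
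$$XX'-Z^2=\frac{(1-\nu)(1-\Pi\nu)\prod_{i,j\le2}(1-\xi_i\eta_j\nu)}{EE'}.$$

So $Q$ is nondegenerate on a nonresonant line. By (3), the two vectors $Y_{e^{\pm\pi it}}$ are independent there.

From now on, $R$ and $S$ may have $N$-periodic meromorphic coefficients in $x$. We enlarge $N$ when needed. An invariant direction $p$ determines $R\ne0$, up to a scalar, by $Y_R\parallel p$. Choose $S\ne0$ with
$$Q(R,S)=0. \tag{4}$$
By (3), $Y_S^*$ has a rational direction. **Thus the dual line is also reducible.** In the variable $-x$ it has the same slope as the original line. Our estimates for $R$ will therefore apply to $S$ as well. The elements $R_1,R_2$ are unchanged by duality, up to sign.

### Symmetry

Thomae's relation is
$$F(a,b,c,d,e)=\frac{\Gamma(e)\Gamma(s)}{\Gamma(e-a)\Gamma(s+a)}F(a,d-b,d-c,d,s+a).$$
Apply it also with $a+1$ in place of $a$. It then relates the two vectors $\mathbf F$ by a gamma factor and a rational triangular matrix with diagonal $1,(e-a-1)/(s-1)$.

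The components of $\mathbf F$ are independent over $\mathbb C(z)$ by [5, Theorem 1.1]. Hence this matrix intertwines the two systems up to scalars, and Thomae's relation preserves reducibility of nonresonant lines. So do duality, permutations of the $a_i$ or the $c_j$, and the exchange $a_i\leftrightarrow c_i$.

Following Whipple, set $r_i=u-a_i$ and $r_{3+j}=u-w_0+c_j$, with $u$ chosen so that $\sum r_i=0$. Up to sign, $w_0$ and the $w_{ij}$ are the sums of three distinct $r_i$. Modulo integer shifts of the parameters, our symmetries generate $S_6\times\{\pm1\}$, with Thomae's relation acting as $(16)(23)$.

Direct substitution shows that a subspace is classical exactly when, for some partition of the $r_i$ into three pairs, the pair sums are congruent modulo $\mathbb Z$. Thus the symmetries preserve both “resonant” and “classical”.

Let $\alpha_i,\gamma_j,\delta_{ij},\sigma$ be the slopes of $a_i,c_j,w_{ij},w_0$. Choose an image of the line with $\sigma$ maximal. Arrange that the $\alpha_i$ and $\gamma_j$ are decreasing and that $\delta_{23}\ge\delta_{32}$. Then $\sigma>0$, and $\sigma\ge\delta_{11}$ gives
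$$\delta_{22}+\delta_{33}=\delta_{23}+\delta_{32}\ge0. \tag{5}$$
In particular $\delta_{ij}\ge0$ for $i\le2$. There are four cases:
$$\text{(I) }\delta_{33}\le0\le\delta_{32},\qquad
\text{(II) }\delta_{32}<0\le\delta_{31},\qquad
\text{(III) }\delta_{31}<0,\qquad
\text{(IV) }\delta_{33}>0.$$

## 3. Reducibility forces a short identity

Fix a nonresonant reducible line normalized as above. Write $T=e^{2\pi ix}$. Laurent polynomials in $T$ may have rational exponents.

The function $\det(p,Y_{R_0})$ satisfies a first-order recurrence independent of $R_0$. Hence
$$\det(p,Y_{R_0})=H(x)\ell(R_0),\qquad H(x)=\lambda^x\prod_k\Gamma(x/N+u_k)^{\epsilon_k},$$
where $\epsilon_k=\pm1$ and $\ell$ is a linear functional with periodic values. Its kernel is spanned by $R$.

**Lemma 3.** *There is a real $k_0$ with the following property. Suppose $Y_{R_0}$ is holomorphic in a right half-plane and, in vertical strips,*
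$$Y_{R_0}=O\big(|y|^Ke^{-\pi(\sigma-\beta)|y|/2}\big),\qquad y=\operatorname{Im}x\to\pm\infty.$$
*Then $\ell(R_0)$ is a finite combination of powers $T^k$ with $|k-k_0|\le\beta/4$.*

*Proof.* For generic $x_0$ and $x=x_0+Nn$, choose Barnes contours at a fixed distance from the poles, with length $O(n)$ between their vertical tails. Stirling's formula and reflection give $|Y_{e^{\pm\pi it}}|\le C^nn^{\sigma Nn}$. Since $\ell\ne0$, this implies $\sum\epsilon_k\le N\sigma$.

The periodic function $\ell(R_0)$ is holomorphic in a right half-plane, hence entire. By Stirling's formula it is $O(|y|^{K'}e^{\pi\beta|y|/2+y\arg\lambda})$. Estimating its Fourier coefficients proves the claim. ∎

For $R_0=R_1,R_2,e^{\pm\pi it}$, put $u_0=-\alpha_3,\gamma_3,0$ respectively. When $x$ stays in a vertical strip, the contour can be taken vertical apart from bounded indentations. Stirling's formula gives
$$Y_{R_0}=O(|y|^Ke^{-\pi m(u_0)|y|/2}),\qquad
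m(u_0)=\min_{u\in\mathbb R}\Big(\sum|u+\alpha_i|+\sum|u-\gamma_j|-2|u-u_0|\Big). \tag{6}$$
The exponent $K$ depends only on the slope and on bounds for the real parts of the parameters.

Apply the triangle inequality separately for $u\le u_0$ and $u\ge u_0$. It gives
$$m(-\alpha_3)\ge\sigma,\qquad m(\gamma_3)\ge\sigma-2\min(\delta_{32},0)
\quad\text{if }\delta_{33}\le0, \tag{7}$$
$$m(0)\ge\sigma-\delta_{33}\quad\text{if }\alpha_3=\gamma_3>0. \tag{8}$$
The poles of $Y_{R_1}$ come only from $w_{ij}$ with $i\le2$. Those of $Y_{R_2}$ come only from $w_{ij}$ with $j\le2$. In each case they are cancelled by dividing by the corresponding $\Gamma(w_{ij})$.

### Cases (I) and (II)

In case (I), Lemma 3 applies to $R_1,R_2$ with $\beta=0$. Thus $R$ and $S$ can be taken to be *constant* combinations of $R_1,R_2$. Equation (4) becomes
$$k_1X+k_2X'+k_3Z=0, \tag{9}$$
with constants $k_i$ not all zero. The variables $\xi_i,\eta_j,\mu$ are monomials in $T$ of nonnegative degree.

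In case (II), the same argument applies to $R_1$ and $\sin(\pi w_{32})R_2$. Put $\xi_3=1/\eta_2$, $\eta=\eta_1$, $\theta=\nu\eta_2$, and $g_k=e_k(\xi_1,\xi_2,\xi_3)$. The three $\xi_i$ have positive degree, and $\eta,\theta$ have nonnegative degree. We obtain the nontrivial relation
$$\frac{k_1U}{\prod_{i=1}^3(1-\xi_i)}+\frac{k_2U'}{1-\eta}+k_3\theta^{1/2}(1-g_3\eta\theta^2)=0, \tag{10}$$
where
$$U=1-g_2\theta+g_3\theta(1+\theta)(1-\eta)+g_1g_3\eta\theta^2-g_3^2\eta\theta^3,$$
$$U'=(1-\theta)(1+g_3\eta^2\theta^2)+\eta\theta(1-g_1+g_2\theta-g_3\theta).$$

### A recessive solution

In the remaining cases no $\delta_{ij}$ vanishes. Put
$$\rho(\tau)=\frac{\prod(\tau+\alpha_i)}{\prod(\tau-\gamma_j)},\qquad
\Lambda(\tau)=\prod(\alpha_i+\tau)^{\alpha_i}\prod(\gamma_j-\tau)^{\gamma_j}.$$
The equation $\rho=1$ is quadratic. Its roots satisfy
$$\sigma(\tau_1+\tau_2)=e_2(\gamma)-e_2(\alpha).$$

Use the basis $1,t/x$. By the construction of $M$, the matrix $x^{-N\sigma}M(x)$ tends to the transpose of multiplication by $\Lambda^N$ on $\mathbb C[\tau]/((\tau-\tau_1)(\tau-\tau_2))$. The limit has eigenvectors $(1,\tau_i)^T$, with nonzero eigenvalues $\Lambda(\tau_i)^N$.

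**Lemma 4.** *Suppose $\tau_1<\tau_2$ are real, $-\alpha_2<\tau_1<\min(-\alpha_3,\gamma_3)$, $\rho'(\tau_1)>0$, and $\int_{\tau_1}^{\tau_2}\log|\rho|>0$. Then $R$ or $S$ is proportional to $R_1$.*

*Proof.* The integral equals $\log|\Lambda(\tau_2)/\Lambda(\tau_1)|$. So the eigenvalues are distinct, and each of the rational functions
$$\frac{Y_R[t]}{xY_R[1]},\qquad \frac{Y_S^*[t]}{xY_S^*[1]}$$
tends to $\tau_1$ or $\tau_2$. By (3) and (4), the limits sum to $\tau_1+\tau_2$. Passing to the dual if necessary, assume the first is $\tau_1$.

Along a generic progression $x_0+Nn$, the vector $Y_R$ then has size
$$|(x/e)^{\sigma x}|\,|\Lambda(\tau_1)|^{\operatorname{Re}x}e^{o(|x|)}.$$

The same upper bound holds for $Y_{R_1}$. To see this, integrate along the vertical line through $\tau_1x$. The integrand has five gamma functions in the numerator and $\Gamma(1-a_3-t)$ in the denominator. At $t=\tau_1x$, their arguments have positive slopes $d_1,\dots,d_5,d_6$. At height $\operatorname{Im}(t/x)=y>0$, the real part of the Stirling phase has derivative
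$$\arctan(y/d_6)-\sum_{k\le5}\arctan(y/d_k)<0. \tag{11}$$
This follows from strict subadditivity of $\arctan$, since $\rho'(\tau_1)=\sum_{k\le5}d_k^{-1}-d_6^{-1}\ge0$. So the phase is maximal at the real point, where it equals $\log|\Lambda(\tau_1)|$.

A nonzero $\det(Y_R,Y_{R_1})$ would grow according to $\det M$, with exponential rate $|\Lambda(\tau_1)\Lambda(\tau_2)|$. This exceeds $|\Lambda(\tau_1)|^2$, so the determinant vanishes. ∎

### Case (III)

The zeros and poles of $\rho$ give $\tau_1\in(-\alpha_2,\gamma_3)$, $\rho'(\tau_1)>0$, and $\tau_2>-\alpha_3$. Translate so that $\alpha_3=\gamma_1=-\epsilon<0$. By (5),
$$\alpha_2-\epsilon\ge\epsilon-\gamma_3\ge\epsilon-\gamma_2>0.$$
Hence
$$\sigma(\tau_1+\tau_2)=(\epsilon-\gamma_2)(\epsilon-\gamma_3)-(\alpha_1-\epsilon)(\alpha_2-\epsilon)\le0.$$

The integral $\int_{\tau_1}^{\tau_2}\log|\tau-u|\,d\tau$ increases strictly with the distance of $u$ from the midpoint. The zeros $-\alpha_1,-\alpha_2$ lie outside the interval, and the poles $\gamma_2,\gamma_3$ lie inside. The zero $\epsilon$ is at least as far from the midpoint as the pole $-\epsilon$. Thus Lemma 4 applies.

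So one of $R,S$ is $R_1$. By Lemma 3, the other is
$$\kappa(T)R_1+k\sin(\pi w_{31})\sin(\pi w_{32})R_2,$$
with $\kappa$ a Laurent polynomial and $k$ a constant.

Define monomials $\zeta_1,\dots,\zeta_5$, of decreasing degrees, by
$$(\xi_1,\xi_2,\eta_2^{-1},\eta_1^{-1},\nu)=(\zeta_1\zeta_5,\zeta_2\zeta_5,\zeta_3\zeta_5,\zeta_4\zeta_5,\zeta_3\zeta_4).$$
Every product of two distinct $\zeta_j$ has positive degree. In their elementary symmetric functions, $U=1-e_4+e_1e_5-e_5^2\ne0$. Equation (4) therefore forces $k\ne0$ and shows that $U$ divides
$$W=(1-\zeta_1\zeta_2\zeta_3\zeta_4)\prod_{j\le4}(1-\zeta_j\zeta_5).$$
The quotient has top term $\zeta_5^2$. Its constant term is $1$, and its other terms have degree at least $\deg(\zeta_4\zeta_5)\ge2\deg\zeta_5$. This leaves two possibilities.

If $\deg\zeta_5>0$, then
$$0=(1+\zeta_5^2)U-W=\zeta_5\big(e_1-e_3+e_5(e_2-e_4)\big).$$
Comparison of degrees gives $e_1=e_3$ and $e_2=e_4$.

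Otherwise $W=U$, and we may take $\zeta_5=1$. With $g_k=e_k(\zeta_1,\dots,\zeta_4)$ we have $0=U-W=g_1-g_2+g_4(g_2-g_3)$. Hence $g_1=g_2=g_3$.

With $\omega=e^{2\pi i/3}$, the two possibilities give respectively
$$\prod_{j=1}^5(1+i\zeta_j)=1+ie_5,\qquad\prod_{j=1}^4(1+\omega\zeta_j)=1+\omega g_4. \tag{12}$$
The solution $\zeta_j=e^{2\pi ij/5}T^{1/2}$ leads to Theorem C.

### Case (IV)

Put $A_i=q(a_i)$, $C_j=q(c_j)$ and $w=q(t)$. Write $RS=f(w)=f_1w+f_0+f_{-1}/w$. By the residue theorem, (4) becomes
$$f_1J_1+f_0J_0+f_{-1}J_{-1}=0,\qquad
J_k=\operatorname{CT}_w\frac{w^k}{\prod(1-A_iw)\prod(1-C_j/w)}. \tag{13}$$
Here the constant term is taken in the geometric series expansion.

With $e_k=e_k(A)$ and $e'_k=e_k(C)$, summing residues gives
$$\begin{aligned}
J_0\prod(1-A_iC_j)&=(1-e_3e'_3)^2-(e_2-e_3e'_1)(e'_2-e'_3e_1),\\
J_{-1}\prod(1-A_iC_j)&=(1-e_3e'_3)(e_1-e_3e'_2)-(e_2-e_3e'_1)(e'_1-e'_3e_2).
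\end{aligned} \tag{14}$$
Exchanging $A$ and $C$ gives $J_1$.

A factor $1-A_3w$ in $f$ has the effect of setting $A_3=0$. With $m_1=A_1+A_2$ and $m_2=A_1A_2$, the right sides of (14) then become
$$1-m_2e'_2+m_1m_2e'_3,\qquad m_1-m_2e'_1+m_2^2e'_3. \tag{15}$$
Both are nonzero: the first has a unique lowest term, and the second a unique highest term.

**Lemma 5.** *After a translation, (13) holds with constants $f_k$, not all zero, and with all $A_i,C_j$ of nonnegative degree.*

*Proof.* First translate so that $\alpha_3=\gamma_3=\delta_{33}/2$. By (8) and Lemma 3, the two coefficients of $R$ can be taken to be Laurent polynomials with exponents in a common interval of length $\delta_{33}/2$. The same holds for $S$.

We have $\rho<1$ to the left of all its zeros and poles, and $\rho>1$ to the right. Consequently, real roots $\tau_i$ lie together in $(-\alpha_2,-\alpha_3)$ or in $(\gamma_3,\gamma_2)$. By symmetry assume the former.

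If they are real and distinct, Lemma 4 applies. One of $R,S$ is $R_1$; write the other as $\ell_1e^{\pi it}+\ell_0e^{-\pi it}$. By (13) and (15),
$$\operatorname{ord}_T\ell_1-\operatorname{ord}_T\ell_0\ge\alpha_2>\delta_{33}/2,$$
a contradiction. So the roots are nonreal or equal. Let $\tau_0$ be the root in the closed upper half-plane.

The Stirling phase for $Y_{e^{-\pi it}}$ is
$$\Phi(\tau)=\sum(\alpha_i+\tau)\log(\alpha_i+\tau)+\sum(\gamma_j-\tau)\log(\gamma_j-\tau)-\pi i\tau.$$
The plane is cut along the real axis outside the *gap* $(-\alpha_3,\gamma_3)$. We construct a contour through the gap on which $\mathcal U=\operatorname{Re}\Phi$ has its unique maximum at $\tau_0$.

The vertical derivative of $\mathcal U$ is $\pi-\Theta$, where $\Theta=\sum\arg(\alpha_i+\tau)-\sum\arg(\gamma_j-\tau)$. In the lower half-plane $\Theta<0$, so a vertical ray serves there. In the upper half-plane $0<\Theta<3\pi$. On the upper edges of the cuts $\Theta\ge\pi$, and $\Theta\to3\pi$ at infinity.

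*Nonreal root.* Here $\Theta(\tau_0)=\pi$, so $\tau_0$ is a simple saddle. By the maximum principle, its two descending sectors belong to different components of $\{\mathcal U<\mathcal U(\tau_0)\}$ in the closed upper half-plane. At most one of these is unbounded, since $\mathcal U$ decreases upwards near infinity. At most one meets the gap, since $\mathcal U$ is convex there.

A bounded component must meet the gap, because $\mathcal U$ has no local minimum elsewhere. Indeed, on the cuts it decreases upwards where $\Theta>\pi$. At the remaining points of the cuts, its real derivative $\log|\rho|$ is nonzero, possibly infinite. So one component leads to $i\infty$ and the other to the gap, giving the contour.

*Double root.* The function $\mathcal U$ decreases strictly along the real axis from $\tau_0$ into the gap. By (11), it also decreases vertically upwards from $\tau_0$. Push the real segment slightly into the upper half-plane, and near $\tau_0$ use the two corresponding valleys of the cubic saddle. This gives the contour.

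The saddle-point method now gives complete asymptotic expansions of both $Y_{e^{\pm\pi it}}$ as $\operatorname{Re}x\to\infty$ in horizontal strips. Their exponential phases are complex conjugate.

At least one of the expansions of $\det(p,Y_{e^{\pm\pi it}})$ is nonzero. For nonreal roots this holds because the two limiting directions differ. For a double root it holds because $Y[t]/(xY[1])-\tau_0$ has exact order $x^{-1/3}$, which no rational function has.

The ratio of these two determinants, in a suitable order, is periodic. It is also $T^{\pm\vartheta}$ times an asymptotic series in powers of $x$, where $\vartheta$ is real and depends only on the slope. Letting $x$ run through progressions of step $N$ shows that the ratio is a constant multiple of $T^{\pm\vartheta}$.

Thus $R$ can be taken in $\mathbb Ce^{\pi it}+\mathbb CT^\vartheta e^{-\pi it}$. So can $S$, since duality reverses both $x$ and $t$. If both are pure exponentials, we are done. Otherwise $\vartheta$ is rational and $|\vartheta|\le\delta_{33}/2$ by the first paragraph. Translation by $\vartheta x$ then proves the lemma. ∎

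## 4. Two-variable solutions

We now allow the variables in (9), (10), (12) and (13) to be monomials $cT^k\widetilde T^{k'}$. “Degree” still means $k$. We assume:

- each variable is either constant or *moving*, meaning of positive degree;
- the degrees satisfy the inequalities of the relevant case;
- none of the ten monomials $q(w_{ij}),q(w_0)$ is identically $1$;
- the exponent vectors of these ten monomials span the plane.

**Proposition 6.** *Under these assumptions, (10) and (12) are impossible. Equation (9) forces $\{\xi_1,\xi_2\}=\{\eta_1,\eta_2\}$. Equation (13) forces $\{A_i\}=\{C_j\}$ after a translation.*

Both conclusions, read as equalities of multisets, are Dixon's condition.

The exponent vectors of the moving variables span a cone with two extreme rays. We identify a *ray* with the set of variables on it. To *restrict* to a ray is to set all other moving variables to zero. *Order* relative to a ray is measured by a linear functional that vanishes on it and is positive on the rest of the cone.

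Equation (12) is impossible because its left side has a two-dimensional Newton polygon and its right side does not. We treat the other equations in turn.

### Equation (9)

We first prove a statement that also holds in one variable:

> $(*)$ If $X$ is a constant multiple of $Z$, then $\nu,\xi_1,\xi_2$ are constant. Moreover, either some $\eta_j$ is constant or $\eta_1=-\eta_2$.

If $\nu$ moved, $X$ would have a nonzero constant term and $Z$ would not. So $\nu$ is constant, and the relation reads
$$G=E\big(k+(1-k)\Pi\nu^2\big).$$
If both $\xi_i$ move, constant terms give $k=1$. But $G=E$ is impossible by degree.

Suppose only $\xi_2$ moves. If both $\eta_j$ are constant, set $\xi_2=1$. Otherwise compare the terms of degree $\deg\xi_2$. Either way we obtain a contradiction or $\xi_1\eta_j\nu=1$, which is excluded.

Thus both $\xi_i$ are constant. If both $\eta_j$ move, the middle terms of $G$ must cancel. This proves $(*)$.

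In two variables, $(*)$ and symmetry give $k_1k_2\ne0$. On either ray $\Pi\nu$ restricts to zero, and $G$ restricts to $1-\xi_1\xi_2(\eta_1+\eta_2)\nu$.

**(a) No ray is a single $\xi_i$ or $\eta_j$.** On a ray $\{\xi_2\}$, the pole at $\xi_2=1$ could disappear only if some $\xi_1\eta_j\nu=1$.

**(b) No ray is $\{\xi_1,\xi_2\}$ or $\{\eta_1,\eta_2\}$.** In the first case $E$ must divide the restriction of $G$. Then $\nu$ and one $\eta_j$ are constant, and the other ray contradicts (a).

**(c) Suppose a ray is $\{\xi_2,\eta_2\}$.** The other ray contains $\nu$, or both $\xi_1$ and $\eta_1$. Hence $G,G'$ restrict to $1$. Comparing poles gives $\xi_2=\eta_2=:y$.

If $\nu$ is constant, the same argument on the other ray finishes the proof. Suppose $\nu$ moves. Write $\xi=\xi_1$ and $\eta=\eta_1$, and let $\xi_0,\eta_0$ be their constant terms. We may normalize $k_1=1-\xi_0$ and $k_2=-(1-\eta_0)$. Then (9) becomes
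$$(1-\nu)(1-\xi\eta y\nu)\left[\frac{(1-\xi_0)(1-\xi y^2\nu)}{1-\xi}-\frac{(1-\eta_0)(1-\eta y^2\nu)}{1-\eta}\right]
+(1-y)\big[(\eta_0-\xi_0)\nu(1-\Pi\nu)+k_3Z\big]=0.$$

Suppose $\xi\ne\eta$. If $\xi$ is constant, the terms of lowest order are among
$$-(\eta-\eta_0),\qquad(\eta_0-\xi_0)(1-y+y^2)\nu,\qquad k_3(1-y)\mu.$$
The second is nonzero, the last two have different orders, and the first has at most one monomial. They cannot cancel. The case of constant $\eta$ is symmetric.

If both move, the identity is
$$(1-\nu)(1-\xi\eta y\nu)(1-y^2\nu)(\xi-\eta)=-k_3\mu(1-y)(1-\xi)(1-\eta)(1-\Pi\nu^2).$$
Its lowest terms force $\{\xi,\eta\}=\{k\mu,k\mu y\}$. Cancel $\xi-\eta$ and set $y=0$. This gives $1-\mu^2=1-k\mu$, which is false. Hence $\xi=\eta$.

**(d) Suppose no ray consists of one $\xi$ and one $\eta$.** A ray omitting $\nu$ then contains at least three variables, and the other ray contains $\nu$. On the first ray, the restrictions of $E$ and $E'$ are proportional. If it contains all four variables, $E=E'$ gives the conclusion.

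Otherwise, by symmetry, $(1-\xi_1)(1-\xi_2)=1-\eta_1$. So $\xi_1=y$, $\xi_2=-y$ and $\eta_1=y^2$. Put $\eta=\eta_2$ and normalize $k_1=1$, $k_2=-(1-\eta_0)$. After multiplication by $1-y^2$, the lowest terms of (9) are among
$$-(\eta-\eta_0),\qquad(y^4+\eta_0)\nu,\qquad k_3(1-y^2)\mu.$$
They force $k_3=0$ and $\eta=y^4\nu$. Equation (9) then says
$$(1-y^8\nu^2)(1+y^6\nu^2)=1-y^{14}\nu^4,$$
which is false.

### Equation (10)

Suppose $k_2=0$. Constant terms show that $\theta$ is constant and that $U=(1-g_3\eta\theta^2)\prod(1-\xi_i)$. Expanded, this says
$$g_1-(1+\theta)g_2+(1+\theta+\theta^2-\eta\theta)g_3+\eta\theta^2g_2g_3-\eta\theta^2(1+\theta)g_3^2=0.$$
The top term forces $\theta=-1$. Then $g_1+g_3(1+\eta+\eta g_2)=0$, and comparison of degrees gives
$$\theta=\eta=-1,\qquad g_1=g_2=0. \tag{16}$$
This deduction also holds in one variable. It makes the $\xi_i$ proportional, so it is impossible in two.

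Suppose $k_1=0$. Again $\theta$ is constant, and $U'=k(1-\eta)(1-g_3\eta\theta^2)$. If $\eta$ moves, then $k=1-\theta$, and the difference of the two sides has lowest term $\eta$. If $\eta$ is constant, some ray is a single $\xi_i$, and the term $-\eta\theta\xi_i$ cannot cancel. Hence $k_1k_2\ne0$.

Some ray has at most two variables. Restricting (10) to it gives the following.

- It cannot contain exactly one $\xi_i$ without $\eta$, or $\eta$ without any $\xi_i$, since a pole would remain.
- It cannot be $\{\theta\}$, since the coefficient of $\theta$ would be $-k_2$.
- If it is $\{\xi_1,\xi_2\}$, then $E$ divides the restriction of $1-\xi_1\xi_2\theta$. So $\theta$ is constant, and the other ray is $\{\xi_3,\eta\}$.

Thus, after relabelling, some ray is $\{\xi_3,\eta\}$. On it,
$$\frac{k_1}{1-\xi_3}+\frac{k_2(1-\eta\theta\xi_3)}{1-\eta}$$
is constant. Boundedness at infinity forces $\theta$ to restrict to zero. Then $\xi_3=\eta$ and $k_2=-k_1$.

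By the list above, the other ray must be $\{\xi_1,\xi_2,\theta\}$. Normalize $k_1=1$, multiply (10) by $1-\eta$, and extract the coefficient of $\eta$. It equals $-k_3\theta^{1/2}-\theta$ plus terms of degree greater than $\deg\theta$. This is nonzero, a contradiction.

### Equation (13)

First use the cone of the nine products $A_iC_j$. Each extreme ray consists of the products with $(i,j)$ in a set $I\times J$. The two sets are disjoint, so one of them has a singleton factor. By symmetry and relabelling, take $J=\{3\}$.

Let $L$ be the order relative to this ray. Put $C=C_3$ and $\Omega=\prod_{i\in I}(1-A_iC)$. The lowest-order parts of $J_1,J_0,J_{-1}$ are
$$C/\Omega,\qquad1/\Omega,\qquad(1-\Omega)/(C\Omega). \tag{17}$$
In particular, none of the $J_k$ vanishes. This much requires only that the $A_iC_j$ have positive degree and span the plane.

Cancellation in (13) forces $L(C)=0$ and
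$$f_{-1}+f_0C+f_1C^2=f_{-1}\Omega.$$
If $f_{-1}=0$, then $f$ is proportional to $w-C_3$. Otherwise $C$ moves and $\sum_{i\in I}(\deg A_i+\deg C)\le2\deg C$. Since $\deg A_i\ge0$, the possibilities for $f$, up to scalars and relabelling, are
$$w-C_3,\qquad\frac{1-A_3w}{w},\qquad\frac{(1-A_2w)(1-A_3w)}{w},\qquad\frac1w-\frac{A_3}{C_3}w.$$
The first two contradict the nonvanishing in (15) or its mirror image. The third gives $A_1=0$.

So the fourth holds, with $I=\{3\}$. After a constant translation, $A_3=C_3=P$ and $f=1/w-w$. The variables $A_1,A_2,C_1,C_2$ have positive $L$-order.

Let $n_1=C_1+C_2$ and $n_2=C_1C_2$. By (14), after removal of the factor $1-P^2$, the equation $J_{-1}=J_1$ is
$$\big[m_1(1+n_2)-n_1(1+m_2)\big](1+P^2m_2n_2)
=P\big[(m_2-n_2)(1-m_2n_2)+n_2m_1^2-m_2n_1^2\big]. \tag{18}$$
It can be rearranged as
$$(m_1-n_1)(1+\varepsilon_1)=(m_2-n_2)(P+\varepsilon_2), \tag{19}$$
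where every term of the polynomials $\varepsilon_i$ contains one of $A_1,A_2,C_1,C_2$.

Now consider the cone of these four variables and $P$, and take the ray not containing $P$. On it, $m_1(1+n_2)=n_1(1+m_2)$. This excludes rays with one variable and, by degree, rays with three. Up to symmetry, three cases remain.

- The ray is $\{A_1,A_2\}$. Then $m_1=0$. By (18), the lowest-order part of $n_1$, multiplied by $1+m_2$, must equal the monomial $-Pm_2$. This is impossible.
- The ray is $\{A_1,C_1\}$. Then $A_1=C_1$, so $m_2-n_2=A_1(m_1-n_1)$. By (19), both differences vanish.
- The ray contains all four variables. If the differences were nonzero, the lowest $L$-order terms in (19) would lie on this ray on the left and off it on the right. So both vanish.

Hence $\{A_1,A_2\}=\{C_1,C_2\}$. Proposition 6 is proved. ∎

## 5. Bounding the slope

Take a reducible line that is neither resonant nor classical. After clearing denominators, Section 3 gives a polynomial identity in monomials $c_iT^{v_i}$.

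In cases (I)–(III) there are five variables. The polynomial has degree at most $2$ in each, except that its degree in $\mu$ or $\theta^{1/2}$ may be $6$. In case (IV) there are six variables, and the degree in each is at most $2$.

Consider all exponent vectors in the corresponding box. Let $\mathcal L$ be the rational vector space defined by the equations
$$\langle k-k',v'\rangle=0\quad\text{for all }k,k'\text{ in the box with }\langle k-k',v\rangle=0.$$
For $v'\in\mathcal L$, the monomials $c_iT^{v_i}\widetilde T^{v'_i}$ satisfy the same identity, because terms of equal $T$-degree still have equal exponents. Constant variables remain constant.

If $v'$ gave an independent slope for the ten forms, Proposition 6 would give a contradiction or make the line classical. Hence $\mathcal L$ is one-dimensional, except that in case (IV) it may also contain the translation direction. In that event, remove this direction by imposing $\alpha'_1=0$.

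Cramer's rule gives an integer generator whose entries are minors of the defining equations. By Hadamard's inequality, they are at most $4^3\cdot12=768$ in cases (I)–(III), and at most $(2\sqrt5)^5<1789$ in case (IV). Each of the ten slopes is a signed sum of at most six entries. The primitive slopes are therefore less than $11000$ in absolute value.

**Proof of Theorem B.** Suppose the subspace is not resonant. Choose a primitive direction in it that violates this bound. A very general line of that direction is nonresonant and carries a closed form, so it is classical. Here “very general” means outside countably many proper analytic subsets. There are only countably many classical conditions, so one of them holds on the whole subspace. ∎

## 6. Finitely many lines of each slope

Fix $v$. In case (III), the roots of each factor in (12) are among the roots of the right side. Up to a shift of $x$, this leaves finitely many choices for the $\zeta_j$, hence finitely many lines modulo $\mathbb Z^5$. In case (IV) with distinct real roots there are no reducible lines. We treat the remaining cases.

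**Step 1: one period suffices.** The shift $x\mapsto x+1$ permutes the directions invariant under $x\mapsto x+N$. If there are at most two, its square fixes them.

If there are at least three, they form a projective line over $\mathbb C$, since their cross-ratios are periodic rational functions. The shift acts on this line by a Möbius transformation and has a fixed point. Thus we can use one fixed even $N$ for all lines of slope $v$.

**Step 2: bounded degree.** Take the components of $p$ coprime. We claim that $\deg p$ is bounded when $\operatorname{Re}z_0$ is bounded.

Clear denominators by writing $M=\widetilde M/m$. Equation (2) and coprimality show that $mh$ is a polynomial dividing $\det\widetilde M$. By Section 2, the zeros and poles of $h$ are therefore bounded in number and in real part. Write
$$Y_R=\psi(x)H_1(x)p(x),$$
where $\psi$ is periodic and $H_1(x+N)=h(x)H_1(x)$. We can take $H_1$ to be an exponential times boundedly many factors $\Gamma(x/N+u_k)^{\pm1}$, with $\operatorname{Re}u_k$ bounded.

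In cases (I) and (II), normalize $R$ as in Section 3. Then $Y_R$ is holomorphic in a right half-plane and is $O(|y|^Ke^{-\pi\sigma|y|/2})$ in a fixed strip, with $K$ bounded. The proof of Lemma 3 shows that $\psi$ is a monomial and that the exponents of the gamma factors sum to at most $N\sigma$. Stirling's formula as $y\to\pm\infty$ now bounds $\deg p$.

In case (IV), the saddle expansion bounds $Y_R$ on horizontal lines by
$$O\big(|x|^K|(x/e)^{\sigma x}|\,|\Lambda(\tau_0)|^{\operatorname{Re}x}\big),$$
again with $K$ bounded. Also, $h(x)/x^{N\sigma}$ tends to an eigenvalue of the limiting matrix, of modulus $|\Lambda(\tau_0)|^N$. So $H_1$ has this same size up to a bounded power of $x$. This bounds $\deg p$.

**Step 3: the reducible locus is a finite union of affine subspaces modulo $\mathbb Z^5$.** Let $\mathcal Z_D$ be the set of $z_0$ for which
$$\det\big(\widetilde M(x)p(x),p(x+N)\big)\equiv0$$
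has a nonzero polynomial solution of degree at most $D$. It is Zariski closed, since $p$ ranges over a projective space. It is invariant under translation by $\mathbb Cv$. A nonresonant line is reducible exactly when it lies in some $\mathcal Z_D$.

Let $\mathcal W$ be the set of maximal irreducible subvarieties of $\bigcup_D\mathcal Z_D$ that lie in no resonant hyperplane. Its members cover all nonresonant reducible lines of slope $v$. The lattice $\mathbb Z^5$ permutes them, because contiguity preserves reducibility.

By Step 2, the members meeting the region $\|\operatorname{Re}z\|_\infty<1$ are components of a single $\mathcal Z_D$. So there are finitely many such members, and $\mathcal W$ has finitely many orbits.

Let $V\in\mathcal W$ have stabilizer $\mathcal S\subset\mathbb Z^5$. The same finiteness shows that $\operatorname{Re}V$ lies within a bounded distance of $\mathcal S$. Hence every real linear form vanishing on $\mathcal S$ has bounded real part on $V$. Such a form is constant on $V$, since a nonconstant regular function on an irreducible variety omits only finitely many values. Therefore $V$ is a translate of $\mathcal S\otimes\mathbb C$.

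**Step 4: if $\dim V\ge2$, then $V$ is classical.** Let $\mathbb K$ be the function field of $V/\mathbb Cv$. The system has an invariant direction over $\overline{\mathbb K}(x)$.

Suppose it has at least three. On a very general line, we then get three pairs satisfying (4), with distinct $R$ and constant coefficients in the bases of Section 3. They impose at least two independent constant linear conditions on $Q$. So $Q$ is proportional to a constant matrix. This is impossible in each case:

- In case (I), $(*)$ and its mirror image make all five variables constant.
- In case (II), (16) holds. This leaves only finitely many lines modulo $\mathbb Z^5$.
- In case (IV), all $A_i$ or all $C_j$ have positive degree. Then one of $J_{\pm1}$ has positive order and is a constant multiple of $J_0=1+\cdots$, so it vanishes. Consequently one of $J_{\pm1}$ vanishes on all of $V$, contradicting (17).

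Thus there are one or two invariant directions. Contiguity by $\mathcal S$ permutes them. Their field of definition has degree at most two over $\mathbb C(V)$, and its branch divisor in $V$ is invariant under the Zariski-dense lattice $\mathcal S$. That divisor is empty, so the directions are defined over $\mathbb C(V)$. They are fixed by $2\mathcal S$.

It follows that very general lines in $V$ of *every* rational slope are reducible. Choose a slope violating the bound of Section 5. As before, $V$ is classical.

The nonclassical members of $\mathcal W$ are therefore lines, and they form finitely many orbits. Together with Lemma 1 and Section 5, this proves Theorem A. ∎

## 7. Proof of Theorem C

Write
$$(a,b,c)=(y_1+y_2,\ y_1+y_3,\ y_2+y_3),\qquad d=y_1+y_2+y_3+y_4,\qquad e=y_1+y_2+y_3+y_5.$$
By Thomae's relation, the entire function $F/(\Gamma(d)\Gamma(e)\Gamma(s))$ is symmetric in $y_1,\dots,y_5$. Let $f(x)$ be its value at the five numbers $x/2+j/5$, $-2\le j\le2$.

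One ordering gives the series in Theorem C. Another gives
$$(a,b,c,d,e)=(x+\tfrac15,\ x+\tfrac25,\ x+\tfrac35,\ 2x+\tfrac15,\ 2x+\tfrac25).$$
In this second ordering, raising $d$ by one produces $f(x+\frac25)$. Raising both $d$ and $e$ produces $f(x+\frac45)$.

Let $u_k$ be the terms of $F(a,b,c,d+1,e+1)$. For large $\operatorname{Re}x$, telescoping gives
$$\sum_ku_k\big[(k+a)(k+b)(k+c)-k(k+d)(k+e)\big]=0.$$
The bracket equals
$$-s(k+d)(k+e)+3x(x-\tfrac15)(k+e)-(x-\tfrac15)x(x+\tfrac15).$$
Hence
$$f(x)=3x(x-\tfrac15)f(x+\tfrac25)-(x-\tfrac15)x(x+\tfrac15)(x+\tfrac25)f(x+\tfrac45).$$
For $g(x)=5^{-5x}\Gamma(5x-1)f(x)$, this becomes
$$g(x)-3g(x+\tfrac25)+g(x+\tfrac45)=0.$$
The characteristic roots are $\varphi^{\pm2}$.

Euler's integral gives
$$f(x)=\frac{\displaystyle\int_0^1\!\!\int_0^1u^{a-1}(1-u)^{d-a-1}v^{b-1}(1-v)^{e-b-1}(1-uv)^{-c}\,du\,dv}{\Gamma(a)\Gamma(d-a)\Gamma(b)\Gamma(e-b)\Gamma(s)}.$$
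The integral is bounded for $\operatorname{Re}x\ge2$, because $uv(1-u)(1-v)/(1-uv)\le1$. Each of the five gamma arguments has slope one. By Stirling's formula, $g$ therefore has polynomial growth in this half-plane.

This excludes the growing characteristic root, so $\varphi^{5x}g(x)$ has period $2/5$. It extends to an entire periodic function of polynomial growth in vertical strips, and is therefore constant.

At $x=2/5$, Gauss's theorem gives
$$f(2/5)=\frac1{\Gamma(2/5)\Gamma(3/5)}=\frac{\sin(2\pi/5)}\pi.$$
This determines the constant and proves Theorem C. ∎
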